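\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cGu}{\mathcal G^{(0)}}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bft}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Resolvents and Liouville property]{Resolvents, Reiter's condition and Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu and Li relating Reiter's condition to the Liouville property for measure semigroupoids and locally compact semigroupoids. One resolvent inequality replaces the analysis of convolution powers in both settings, and removes a tightness assumption in the second. Kaimanovich's conjecture for measured groupoids and locally compact groupoids is a special case.
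\end{abstract}

\maketitle

\section{Introduction}

Amenability of a group can be detected by approximately invariant probability measures, as Day \cite{Day} observed in the discrete case. This is Reiter's condition. It can also be detected by a single random walk. Confirming a conjecture of Furstenberg \cite{Fu}, Rosenblatt \cite{Ro} and Kaimanovich and Vershik \cite{KV} showed that an amenable $\sigma$-compact locally compact group carries a probability measure whose bounded harmonic functions are all constant. This is the Liouville property.

For groupoids, a version of Reiter's condition serves as the definition of amenability \cite{AR}. Kaimanovich \cite{K} proved that it follows from the Liouville property and conjectured the converse. Chu and Li \cite{CL} established both implications for semigroupoids with a quasi-Haar system, in the measurable and the topological setting. B\"uhler and Kaimanovich \cite{BK} independently settled the conjecture for measured groupoids, by a more direct argument.

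The difficult step is to produce a Liouville walk from Reiter's condition, and both \cite{CL} and \cite{BK} adapt the construction of \cite[Theorem 4.3]{KV}, which is still the model in recent work on groups \cite{FF,WY}. In that construction one mixes approximately invariant measures, after choosing weights, tolerances and exponents. A high convolution power of the mixture is then expanded into words. Words with only early letters are shown to have small total mass, and each new letter has to be almost invariant under the relevant words in the previous ones. Harmonic functions enter only at the end.

The aim of this paper is to prove the theorem of Chu and Li by estimating harmonic functions directly. Let $P_j$ be the Markov operator of the $j$-th system of measures, and let the function $D_j$ measure its failure to be invariant. Put $R_n=(I-\sum_{j<n}2^{-j}P_j)^{-1}$. If $|h|\le1$ and $h$ is harmonic for $\sum_j2^{-j}P_j$, then solving the harmonic equation for $h$ gives constants $c_n$ with
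\[
|h-c_n|\le\sum_{j\ge n}2^{-j}R_jD_j .
\]
Since $R_j$ involves only the first $j-1$ systems, Reiter's condition lets us choose the $j$-th so that $R_jD_j$ is at most $1$, in the mean or on a large compact set. The right side then tends to zero, and $h$ is constant. There are no exponents, words or convolution powers in this argument, and just one inequality is imposed at each step.

In this way we recover the four main theorems of \cite{CL}, numbered 4.1, 4.2, 5.3 and 5.6 there (Theorems \ref{LRm}, \ref{LRt}, \ref{RLm}, \ref{RLt}). The last is obtained without its tightness hypothesis. The equivalences for groupoids and semigroup actions follow (Theorems \ref{gpd}, \ref{act}). Apart from standard measure theory, we use only the theorems of Hahn--Banach and Dini.

Several ingredients have earlier sources, the closest being the work of Willis \cite{W} on groups. Splitting a measure as $\alpha+\beta$ and passing to $(1-\alpha)^{-1}*\beta$ is his device; see \cite{Fo} for its interpretation by stopping times. Geometric weights and successive inverses like our $R_n$ come from the proof of Cohen's factorization theorem \cite{Co}, and Willis used an argument of that kind, on ideals of $L^1(G)$, to obtain Liouville measures. The point added here is to use positivity and monotonicity of the $R_n$ in place of norm approximation in a separable space. One pointwise series then controls all harmonic functions on all fibres. Working with a single finite reference measure in the measurable case is an idea of \cite{BK}. The easier implication is the familiar Ces\`aro argument of \cite{De,K}, which we prove in full.

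The definitions are collected in \S\,\ref{sgpd}. After some facts on convolution in \S\,\ref{conv}, we deduce Reiter's condition from the Liouville property in \S\,\ref{LR}. The new argument occupies \S\,\ref{RL}, which can be read immediately after \S\,\ref{sgpd}. We treat groupoids and semigroup actions in \S\,\ref{special}.

\section{Semigroupoids}\label{sgpd}

Our setting is that of \cite[\S\,2]{CL}. A \emph{semigroupoid} $\cG$ is a small category, with units $\cGu\subseteq\cG$ and source and target maps $\bfs,\bft$. The product $\gamma\eta$ is defined when $\bfs(\gamma)=\bft(\eta)$. We write
\[
\cG^x=\bft^{-1}(x),\qquad \cG^{[2]}=\{(\gamma,\eta):\bft(\gamma)=\bft(\eta)\}.
\]
We say that $\cG$ is \emph{Borel} if $\cG$ and $\cGu$ are analytic Borel spaces and the structure maps are Borel. It is \emph{locally compact} if it has a second countable locally compact Hausdorff topology making these maps continuous. In the latter case the set $KL$ of all defined products is compact whenever $K$ and $L$ are. We then fix compact sets $K_n\subseteq\operatorname{int}K_{n+1}$ with union $\cG$, and functions $\phi_i\in C_c(\cG)$ with $0\le\phi_i\uparrow1$.

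A \emph{system} $\nu=(\nu^x)_{x\in\cGu}$ consists of $\sigma$-finite positive Borel measures $\nu^x$ on $\cG^x$. It is \emph{Borel} if $x\mapsto\nu^x(E)$ is Borel for each Borel set $E$. It is \emph{proper} if $\cG$ is an increasing union of a sequence of Borel sets $E$ for which this function is bounded. It is \emph{continuous} if the $\nu^x$ are nonzero Radon measures and $x\mapsto\pair{\nu^x}{f}=\int f\,d\nu^x$ is continuous for each $f\in C_c(\cG)$. Continuous systems are Borel and proper. By the monotone class theorem, integrating a non-negative jointly Borel function against a proper Borel system gives a Borel function of the parameters.

We abbreviate to $\gamma\nu$ the image of $\nu^{\bfs(\gamma)}$ under $\eta\mapsto\gamma\eta$. Thus $x\nu=\nu^x$ for a unit $x$. A Borel or continuous system $\lambda$ is \emph{quasi-Haar} if $\gamma\lambda\prec\lambda^{\bft(\gamma)}$ for all $\gamma$, with jointly Borel densities, where $\prec$ denotes absolute continuity. It is \emph{Haar} if $\gamma\lambda=\lambda^{\bft(\gamma)}$.

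A \emph{measure semigroupoid} $(\cG,\lambda,\mu)$ is a Borel semigroupoid with a proper quasi-Haar system $\lambda$ and a $\sigma$-finite measure $\mu$ on $\cGu$. It carries the $\sigma$-finite measure $\mu\star\lambda=\int\lambda^x\,d\mu(x)$. (The $\sigma$-finiteness of $\mu$ is tacit in \cite{CL}. If $\mu$ took only the values $0$ and $\infty$, the integrals in Reiter's condition would all vanish.) In the notation $(\cG,\lambda)$, the semigroupoid is locally compact and $\lambda$ is a continuous quasi-Haar system.

From now on, all systems of probability measures are understood to be Borel in the first setting and continuous in the second. Such a system $\theta$ is \emph{adapted} if it has a \emph{density}, that is, a Borel function $p_\theta:\cG^{[2]}\to[0,\infty]$ with
\[
\gamma\theta=p_\theta(\gamma,\cdot)\,\lambda^{\bft(\gamma)}\qquad(\gamma\in\cG).
\]
A continuous system $\theta$ is \emph{tight} if the closure $\supp_K\theta$ of $\bigcup_{x\in K}\supp\theta^x$ is compact for every compact $K\subseteq\cGu$.

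\subsection{Reiter's condition}
The \emph{defect} of an adapted system $\theta$ is the function
\begin{equation}\label{defect}
D_\theta(\gamma)=\|\gamma\theta-\theta^{\bft(\gamma)}\|
=2-2\int\min\{p_\theta(\gamma,\eta),p_\theta(\bft(\gamma),\eta)\}\,d\lambda^{\bft(\gamma)}(\eta),
\end{equation}
where $\|\cdot\|$ is the total variation norm. It is Borel and takes values in $[0,2]$.

\begin{definition}
We call $(\cG,\lambda,\mu)$ \emph{Reiter} if some sequence of adapted systems $\theta_n$ satisfies $\int D_{\theta_n}g\,d(\mu\star\lambda)\to0$ for all $g\in L^1(\cG,\mu\star\lambda)$.

We call $(\cG,\lambda)$ \emph{Reiter} if some sequence of adapted systems $\theta_n$ satisfies $D_{\theta_n}\to0$ pointwise. It is \emph{uniform Reiter} if the convergence can be made uniform on compact sets, and \emph{tight Reiter} if the $\theta_n$ can be taken tight.
\end{definition}

\subsection{Liouville property}
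A system $\theta$ of probability measures defines the Markov operator
\[
P_\theta f(\gamma)=\pair{\gamma\theta}{f}=\int f(\gamma\eta)\,d\theta^{\bfs(\gamma)}(\eta)
\]
on bounded Borel functions. This is a positive contraction which fixes the constants and acts on each fibre separately. Suppose that $\theta$ is adapted. If $f=0$ almost everywhere for $\lambda^x$, then $P_\theta f=0$ on $\cG^x$, so $P_\theta$ also acts on $L^\infty(\cG^x,\lambda^x)$. Moreover,
\begin{equation}\label{dual}
D_\theta(\gamma)=\sup_{|f|\le1}|P_\theta f(\gamma)-\pair{\theta^x}{f}|\qquad(\gamma\in\cG^x).
\end{equation}
For an adapted system $\pi$, let $H_{\pi,x}=\{h\in L^\infty(\cG^x,\lambda^x):P_\pi h=h\}$.

\begin{definition}
We call $(\cG,\lambda,\mu)$ \emph{Liouville} if some adapted system $\pi$ has $H_{\pi,x}=\mathbb C\one$ for $\mu$-almost every $x$.

We call $(\cG,\lambda)$ \emph{Liouville} if some adapted system $\pi$ has $H_{\pi,x}=\mathbb C\one$ for every $x$. It is \emph{tight Liouville} if $\pi$ can be taken tight, and \emph{continuous Liouville} if $\pi$ can be taken with a bounded continuous density.
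\end{definition}

\section{Convolution of systems of measures}\label{conv}

The material in this section is not needed in \S\,\ref{RL}. For systems $\rho,\theta$ of probability measures, set $(\rho*\theta)^x=\int\zeta\theta\,d\rho^x(\zeta)$. This is a Borel system of probability measures with $P_{\rho*\theta}=P_\rho P_\theta$. If $\theta$ is adapted, Tonelli's theorem shows that $\rho*\theta$ has the Borel density
\begin{equation}\label{dens}
p_{\rho*\theta}(\gamma,\eta)=\int p_\theta(\gamma\zeta,\eta)\,d\rho^{\bfs(\gamma)}(\zeta).
\end{equation}
If both systems are adapted, then $D_{\rho*\theta}\le D_\rho$ by \eqref{dual}. In the rest of this section, $\cG$ is locally compact.

\begin{lemma}\label{lsc}
Let $\nu$ be a continuous system, $Z$ a second countable locally compact Hausdorff space and $b:Z\to\cGu$ a continuous map. If $F\ge0$ is lower semicontinuous on $\{(z,\eta):b(z)=\bft(\eta)\}$, then $z\mapsto\int F(z,\eta)\,d\nu^{b(z)}(\eta)$ is lower semicontinuous.
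\end{lemma}

\begin{proof}
Extend $F$ by $+\infty$ outside its closed domain. The extension is lower semicontinuous, hence the limit of an increasing sequence of non-negative $F_i\in C_c(Z\times\cG)$. The functions $F_i(z,\cdot)$ are supported in a compact set independent of $z$ and depend continuously on $z$ in the supremum norm. So $z\mapsto\pair{\nu^{b(z)}}{F_i(z,\cdot)}$ is continuous, and monotone convergence finishes the proof.
\end{proof}

\begin{lemma}\label{convlem}
Let $\rho$ and $\theta$ be continuous systems of probability measures.
\begin{itemize}
\item[\rm a)] The system $\rho*\theta$ is continuous.
\item[\rm b)] If $\rho$ and $\theta$ are tight, so is $\rho*\theta$.
\item[\rm c)] If $\theta$ has a lower semicontinuous density, then $D_{\rho*\theta}$ is upper semicontinuous.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Lemma \ref{lsc}, $P_\rho$ and $P_\theta$ preserve non-negative lower semicontinuous functions. Applying this to $\|f\|_\infty\pm f$ shows that $P_\rho P_\theta f$ is continuous for real $f\in C_c(\cG)$. Now restrict to $\cGu$.

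b) Let $K\subseteq\cGu$ be compact and $L=\supp_K\rho$. For $x\in K$, the measure $(\rho*\theta)^x$ is carried by the compact set $L\cdot\supp_{\bfs(L)}\theta$.

c) Apply Lemma \ref{lsc} first to \eqref{dens}, with $Z=\cG^{[2]}$, and then to \eqref{defect}, with $Z=\cG$.
\end{proof}

For groupoids, the next result is due to Renault \cite[Theorem 2.14]{Re}. We use the customary method of smoothing followed by Day's convexity argument.

\begin{proposition}\label{unif}
Suppose that $(\cG,\lambda)$ has an adapted system $\kappa$ with a lower semicontinuous density. If $(\cG,\lambda)$ is Reiter, then it is uniform Reiter.
\end{proposition}

\begin{proof}
Take adapted systems $\theta_n$ with $D_{\theta_n}\to0$ pointwise. The systems $\theta_n*\kappa$ are adapted, and their defects $d_n\le D_{\theta_n}$ are upper semicontinuous. Fix a nonempty compact set $K\subseteq\cG$ and $\ve>0$. In $C(K,\mathbb R)$, consider the convex set $A$ of functions that majorise a finite convex combination of the $d_n$, and the open convex set $B=\{f:\max f<\ve\}$.

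If $A\cap B=\emptyset$, there is a nonzero real measure $\nu$ on $K$ with $\sup_B\nu\le\inf_A\nu$. Being bounded above on $B$, it is positive. Normalise it to have mass one, so that $\inf_A\nu\ge\ve$. On $K$, each $d_n$ is the limit of a decreasing sequence in $A$. Hence $\int d_n\,d\nu\ge\ve$ for all $n$, contradicting dominated convergence.

Thus some convex combination of the $d_n$ is less than $\ve$ on $K$. The same combination of the $\theta_n*\kappa$ has defect less than $\ve$ on $K$. Apply this with $K=K_i$ and $\ve=1/i$.
\end{proof}

\section{Liouville property implies Reiter's condition}\label{LR}

In either setting, let $\pi$ be an adapted system and put $\sigma_n=\frac1n\sum_{k=1}^n\pi^{*k}$. These systems are adapted, by \eqref{dens} and Lemma \ref{convlem}~a).

\begin{proposition}\label{cesaro}
If $H_{\pi,x}=\mathbb C\one$, then $D_{\sigma_n}(\gamma)\to0$ for every $\gamma\in\cG^x$.
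\end{proposition}

\begin{proof}
View $L^1(\cG^x,\lambda^x)$ as the space of complex measures $v\prec\lambda^x$. The contraction $Tv=\int\zeta\pi\,dv(\zeta)$ of this space has adjoint $P_\pi$, so the annihilator of the range of $I-T$ is $\mathbb C\one$. By the Hahn--Banach theorem, this range is dense among the measures of total mass zero. The contractions $\frac1n\sum_{k=0}^{n-1}T^k$ tend to zero on the range of $I-T$, by telescoping, and hence on its closure. Applied to $\gamma\pi-\pi^x$, they give $\gamma\sigma_n-\sigma_n^x$.
\end{proof}

Dominated convergence now yields the measurable statement.

\begin{theorem}\label{LRm}
Every Liouville measure semigroupoid $(\cG,\lambda,\mu)$ is Reiter.
\end{theorem}

The topological statement has three parts.

\begin{theorem}\label{LRt}
For a locally compact semigroupoid $(\cG,\lambda)$, the following implications hold.
\begin{itemize}
\item[\rm 1)] Liouville implies Reiter.
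\item[\rm 2)] Tight Liouville implies tight Reiter.
\item[\rm 3)] Continuous Liouville implies uniform Reiter.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{cesaro} gives 1). If $\pi$ is tight, so are the $\sigma_n$ by Lemma \ref{convlem}~b), which gives 2). For 3), combine 1) with Proposition \ref{unif}, taking $\kappa=\pi$.
\end{proof}

\section{Reiter's condition implies Liouville property}\label{RL}

We come to the main argument, which is common to both settings. Given adapted systems $\theta_1,\theta_2,\dots$, write $P_j=P_{\theta_j}$ and $D_j=D_{\theta_j}$, and set
\[
\pi=\sum_{j\ge1}2^{-j}\theta_j,\qquad
Q_n=\sum_{1\le j<n}2^{-j}P_j,\qquad
R_n=(I-Q_n)^{-1}=\sum_{k\ge0}Q_n^k .
\]
The system $\pi$ has density $\sum_j2^{-j}p_{\theta_j}$, and it is continuous if the $\theta_j$ are, by uniform convergence. So $\pi$ is adapted. The series for $R_n$ converges in operator norm since $\|Q_n\|=1-2^{1-n}$. The operator $R_n$ is positive, takes constants to constants, and depends only on $\theta_1,\dots,\theta_{n-1}$. As the $Q_n$ increase, we have $R_nf\le R_jf$ for $f\ge0$ and $n\le j$.

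\begin{proposition}\label{key}
If $\sum_j2^{-j}R_jD_j$ is finite $\lambda^x$-almost everywhere on $\cG^x$, then $H_{\pi,x}=\mathbb C\one$.
\end{proposition}

\begin{proof}
Let $h\in H_{\pi,x}$ with $|h|\le1$. Then $(I-Q_n)h=\sum_{j\ge n}2^{-j}P_jh$ in $L^\infty(\cG^x,\lambda^x)$, that is,
\[
h=\sum_{j\ge n}2^{-j}R_nP_jh .
\]
By \eqref{dual}, $P_jh$ differs from the constant $\pair{\theta_j^x}{h}$ by at most $D_j$. Substituting these constants on the right gives a constant $c_n$ such that
\[
|h-c_n|\le\sum_{j\ge n}2^{-j}R_nD_j\le\sum_{j\ge n}2^{-j}R_jD_j
\]
almost everywhere. The last sum is the tail of a convergent series. So $h=\lim_nc_n$ almost everywhere, and $h$ is constant.
\end{proof}

It remains to choose the $\theta_n$ one after another so that the series converges. We do this first for measure semigroupoids.

\begin{theorem}\label{RLm}
Every Reiter measure semigroupoid $(\cG,\lambda,\mu)$ is Liouville.
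\end{theorem}

\begin{proof}
Fix a finite measure $m$ equivalent to $\mu\star\lambda$, and suppose that $\theta_j$ has been chosen for $j<n$. The measure $E\mapsto\int R_n\one_E\,dm$ is finite. It is absolutely continuous with respect to $\mu\star\lambda$, because $R_n\one_E$ vanishes $\lambda^x$-almost everywhere whenever $\lambda^x(E)=0$. Let $g\in L^1(\cG,\mu\star\lambda)$ be its density. Reiter's condition provides an adapted system $\theta_n$ with
\[
\int R_nD_n\,dm=\int D_n\,g\,d(\mu\star\lambda)\le1 .
\]
With these choices $\sum_j2^{-j}R_jD_j$ is $m$-integrable. Hence it is finite $\lambda^x$-almost everywhere for $\mu$-almost every $x$, and Proposition \ref{key} applies.
\end{proof}

In the topological setting, compact sets take the place of $m$.

\begin{theorem}\label{RLt}
Every uniform Reiter locally compact semigroupoid $(\cG,\lambda)$ is Liouville.
\end{theorem}

\begin{proof}
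Call a sequence of Borel functions \emph{null} if it is uniformly bounded and tends to zero uniformly on compact sets. Let $\theta$ be a continuous system of probability measures, $K\subseteq\cG$ compact and $\ve>0$. By Dini's theorem, $\pair{\theta^y}{\phi_i}\to1$ uniformly for $y\in\bfs(K)$. So there is a compact set $L$ with $\theta^y(L)>1-\ve$ for all these $y$, and
\[
\sup_K|P_\theta f|\le\sup_{KL}|f|+\ve\|f\|_\infty
\]
for every bounded Borel function $f$. Thus $P_\theta$ preserves null sequences.

Suppose that $\theta_j$ has been chosen for $j<n$. Then $R_n$, a norm limit of polynomials in the $P_j$, preserves null sequences too. By hypothesis, there are adapted systems whose defects form a null sequence. We can therefore take one of them as $\theta_n$ with
\[
R_nD_n\le1\quad\text{on }K_n .
\]
Each point of $\cG$ lies in all but finitely many $K_n$, and each $R_nD_n$ is bounded. So $\sum_j2^{-j}R_jD_j$ is finite everywhere, and Proposition \ref{key} applies to every $x$.
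\end{proof}

This completes the proof of the main theorems. The corresponding result \cite[Theorem 5.6]{CL} assumes the tight Reiter's condition as well as the uniform one. As in \cite{CL}, we do not assert that the pointwise condition suffices for an arbitrary locally compact semigroupoid. It does suffice under the hypothesis of Proposition \ref{unif}.

\begin{remark}
The constructions in \cite{CL,BK} also make the convolution powers of $\pi$ asymptotically invariant. Nothing is lost here: under the hypothesis of Proposition \ref{key}, we have $D_{\pi^{*N}}(\gamma)\to0$ for every $\gamma\in\cG^x$.

Indeed, put $P=P_\pi$, $q_n=1-2^{1-n}$ and $r_n=\min\{2,\sum_{j\ge n}2^{-j}R_jD_j\}$. Telescoping gives
\[
P^N=Q_n^N+\sum_{k=0}^{N-1}\sum_{j\ge n}2^{-j}Q_n^kP_jP^{N-1-k}.
\]
Let $|f|\le1$. Replacing each $P_jP^{N-1-k}f$ by its value at $x$ turns the double sum into a constant $c$ with $|c|\le1$. As before, $|P^Nf-c|\le q_n^N+r_n$ on $\cG^x$. Apply $P$ once more and use \eqref{dual} to get
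\[
D_{\pi^{*(N+1)}}(\gamma)\le2q_n^N+\pair{\gamma\pi+\pi^x}{r_n}.
\]
Let $N\to\infty$ and then $n\to\infty$. The last term tends to zero by dominated convergence, since $\gamma\pi+\pi^x\prec\lambda^x$.
\end{remark}

\section{Special cases}\label{special}

In the measurable setting, Theorems \ref{LRm} and \ref{RLm} already form an equivalence. In the topological setting, Theorem \ref{LRt}, Proposition \ref{unif} and Theorem \ref{RLt} show that the Liouville, Reiter and uniform Reiter conditions coincide as soon as one adapted system has a lower semicontinuous density. We exhibit such a system in two cases.

\subsection{Groupoids}
The following is Kaimanovich's conjecture \cite[Conjecture 4.6]{K} together with its topological counterpart, as in \cite[Theorems 6.1 and 6.3]{CL}.

\begin{theorem}\label{gpd}
The Liouville property and Reiter's condition are equivalent for measured groupoids, and for locally compact groupoids with a Haar system. For the latter, both are equivalent to the uniform Reiter's condition.
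\end{theorem}

\begin{proof}
Only the locally compact case needs comment. Each function $x\mapsto\pair{\lambda^x}{\phi_i}$ is continuous with compact support. Choose $a_i>0$ so small that $\phi=\sum_ia_i\phi_i$ and $\sum_ia_i\pair{\lambda^x}{\phi_i}$ both converge uniformly. Then $\phi>0$, the function $k(\eta)=\phi(\eta)/\pair{\lambda^{\bft(\eta)}}{\phi}$ is continuous, and $\kappa^x=k\lambda^x$ is a continuous system of probability measures. By invariance of $\lambda$, it has the continuous density $p_\kappa(\gamma,\eta)=k(\gamma^{-1}\eta)$.
\end{proof}

\subsection{Transformation semigroups}
Let a countable discrete semigroup $S$ with identity $e$ act on the right of a space $X$. The semigroupoid $X\rtimes S$ is the set $X\times S$ with $\bft(x,a)=x$, $\bfs(x,a)=x.a$ and $(x,a)(x.a,b)=(x,ab)$. Let $\lambda^x$ be the counting measure on $\{x\}\times S$. Borel actions are covered by Theorems \ref{LRm} and \ref{RLm}. For continuous actions we obtain the following, which contains \cite[Theorem 6.7]{CL}.

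\begin{theorem}\label{act}
If $X$ is a second countable locally compact Hausdorff space and $S$ acts by continuous maps, then the Liouville, Reiter and uniform Reiter conditions are equivalent for $(X\rtimes S,\lambda)$.
\end{theorem}

\begin{proof}
Take $\kappa^x=\delta_{(x,e)}$. Its density at $((x,a),(x,b))$ is $1$ if $a=b$ and $0$ otherwise. This function is continuous because $S$ is discrete.
\end{proof}

When $X$ is a point, this says that $S$ carries a probability measure with only constant bounded harmonic functions exactly when there are probability measures $\theta_n$ on $S$ with $\|a\theta_n-\theta_n\|\to0$ for all $a\in S$.

\end{document}
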